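\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\Full}{\textsc{Full}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\bet}{\mathsf{bet}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Power of Long Conversations in Selling without Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers two items to one buyer in consecutive stages, and cannot commit to the price of the second. Papadimitriou, Pierrakos, Psomas and Rubinstein (2016) showed that the optimal mechanism can require three messages in the first stage, and conjectured that the number required is unbounded. We prove this conjecture. For every $k$, there is an instance with two buyer types in which $k$ rounds of communication earn an arbitrarily small fraction of the optimal revenue. If the value of the first item is known, the worst-case loss from using $k$ rounds is a factor of exactly $T$, the number of types, whatever $k$ is. We also give a single instance in which no finite protocol is optimal. Our main tool is the mirrored-lottery construction that Guruganesh et al.~(2023) introduced for menus of contracts.
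\end{abstract}

\section{Introduction}

A seller who meets the same buyer twice learns something from the first meeting. Unless she has bound herself to a future price, she will use what she learns to set that price. The buyer foresees this and conceals his information. This \emph{ratchet effect} defeats the usual revelation principle: asking the buyer once for his type need not be optimal, and it is unclear how long the two parties should talk.

\citet{PPPR} study this question in a two-stage model, which they call the \emph{no-contract} setting. In the first stage the seller runs a protocol of her choice to sell one item. In the second she updates her belief on the whole transcript and sells another item optimally for that belief. They give an instance whose optimal protocol has three messages: the buyer bids, the seller flips a coin, and, depending on the coin, the buyer reports what he knows about the second item. On the number of rounds needed in general they write, ``we can prove three, and we conjecture an unbounded number.'' We know of no improvement on their bound.

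Long conversations are known to help in abstract cheap-talk games, but two features of the selling problem stand in the way of using those examples. First, the payoffs are rigid. The seller's only second-stage action is a price, every type prefers lower prices, and one distribution determines both the seller's revenue and the buyer's utility. Second, the seller designs the first-stage payments, so a lower bound must survive every way of paying the buyer to speak.

An idea from contract theory removes the first obstacle. To separate menus of randomized linear contracts from single linear contracts, \citet{GSWZ} place contracts on a geometric scale where each step is worth the same to the agent, and add a small type-specific bump. They then offer fair lotteries between a contract and its mirror image on the scale. All these lotteries have the same value apart from the bumps, so the bumps alone govern incentives. We carry this idea to a seller without commitment by making her indifferent between each price and its mirror image. Prices can then simulate an arbitrary finite game. We overcome the second obstacle with a potential argument that is unaffected by payments.

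\subsection{Our results}

We count one \emph{round} each time the buyer speaks, so the protocol of \citet{PPPR} has two rounds. Our main theorem says that $k$ rounds can be worth no more than silence, while a longer conversation is worth as much as observing the buyer's type.

\begin{theorem}[Informal version of Theorem~\ref{thm:gap}]
Fix $k$, $\varepsilon>0$, and any first-stage values for $T\ge2$ equally likely types. There are second-stage distributions for which
\begin{itemize}
\item no protocol with $k$ rounds earns $\varepsilon$ more than a protocol with no communication, and
\item some longer protocol earns within $\varepsilon$ of what a fully informed seller would earn.
\end{itemize}
\end{theorem}

This proves the conjecture. It also shows that bounded conversations offer no approximation guarantee.

\begin{corollary}[Restatement of Corollary~\ref{cor:two}]
For every $k$ and $C$, there is an instance with two types whose optimal revenue is at least $C$ times the revenue of every protocol with $k$ rounds.
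\end{corollary}

The example of \citet{PPPR} has independent stages. The conjecture holds in that case too, even when the first value is known. For a known first value we determine the loss exactly.

\begin{corollary}[Restatement of Corollary~\ref{cor:T}]
Over instances with $T$ types and a known first-stage value, the supremum of the ratio between the optimal revenue and the optimal $k$-round revenue equals $T$, for every $k$.
\end{corollary}

In these results the instance depends on $k$. Our last result uses one instance for all $k$.

\begin{theorem}[Restatement of Theorem~\ref{thm:fixed}]
There is an instance with two types and a known first-stage value in which no finite protocol is optimal. Coming within $\varepsilon$ of the optimal revenue takes $\Theta(\log(1/\varepsilon))$ rounds.
\end{theorem}

Our limits on short protocols allow payments of either sign, mixed strategies and any tie-breaking. Our long protocols never pay the buyer. They do ask him to randomize between messages that he values equally. The protocol of Theorem~\ref{thm:gap} also has the seller randomize between two optimal prices. The protocols of Theorem~\ref{thm:fixed} always end with a unique optimal price, so the conjecture holds under every tie-breaking rule for the seller.

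\subsection{Related work}

The ratchet effect is analyzed by \citet{LT}. \citet{BS} give a revelation principle for one round of direct communication. \citet{DS} let the principal commit to a device that garbles the agent's report before she sees it. In the model we study there is no such device, and the seller sees every message. Gradual disclosure also arises when information is itself for sale \citep{BKP,HS}, but there the party who discloses is the seller.

Our analysis borrows from the theory of long cheap talk. We describe a conversation by a belief and a vector of continuation utilities that take turns to move, as in \citet{AH86,AH03}. \citet{Forges} gives a game with equilibrium payoffs that no bounded conversation attains, and \citet{KM} show that public coins between messages can increase disclosure. In those papers no party designs payments. The four-point configuration in Section~\ref{sec:fixed} is a classical example in separate convexity \citep{AH86,Tartar}, and the types there have proportional utilities, as in \citet{LR}. Our use of bets with large stakes is in the spirit of \citet{CM}.

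The geometric scale and the mirrored lotteries in Section~\ref{sec:mirror} come from the $\Omega(T)$ lower bound of \citet{GSWZ}. That paper assumes full commitment and does not consider rounds of communication.

\section{Preliminaries}

We formalize the no-contract setting of \citet{PPPR} as follows. The buyer has a private type $t\in[T]$, drawn from a known prior $\pi$. He values the first item at $v_t\ge0$. In the second stage he draws his value $Y$ for the second item from a distribution $F_t$, whose support is finite and contains $0$. His utility is additive and quasilinear. A second-stage price $q$ yields expected revenue and expected utility
\[
R_t(q)=q\cdot\Pr_{Y\sim F_t}[Y\ge q],\qquad U_t(q)=\E_{Y\sim F_t}[(Y-q)^+].
\]

\paragraph{Protocols}
A protocol is a finite rooted tree to which the seller commits. At a \emph{buyer node}, the buyer chooses a child. At a \emph{chance node}, the seller publicly draws a child with fixed probabilities. Each leaf specifies an allocation $\chi\in\{0,1\}$ of the first item and a payment, which may be negative. The number of \emph{rounds} is the largest number of buyer nodes on a path from the root.

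\paragraph{Equilibria}
An equilibrium consists of a mixed strategy for each type and a lottery over second-stage prices for each leaf, subject to three conditions.
\begin{enumerate}
\item Each type's strategy maximizes his total expected utility.
\item At each leaf reached with positive probability, the lottery uses only prices that maximize $\sum_t p_tR_t(q)$, where $p$ is the seller's posterior at that leaf.
\item At each leaf that type $t$ reaches with positive probability, the payment is at most $\chi v_t$.
\end{enumerate}
The second condition says that the seller runs an optimal mechanism for her posterior, since such a mechanism is a lottery over optimal prices \citep{Myerson}. The third is ex post individual rationality, because $Y=0$ is always possible.

Let $\Rev_k$ be the supremum of the seller's total expected revenue over equilibria of protocols with at most $k$ rounds. The optimal revenue is $\Rev_\infty=\sup_k\Rev_k$.

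\paragraph{Beliefs and values}
Fix an equilibrium and delete all nodes reached with probability zero. To each remaining node attach the posterior $p$ and the \emph{value vector} $w$. Here $w_t$ is the largest expected utility that type $t$ can obtain from that node in the remaining tree. A prime denotes the corresponding quantity at a random child, drawn with its equilibrium probability given the node.

\begin{lemma}\label{lem:step}
At a chance node, $p'=p$ and $\E[w']=w$. At a buyer node, $\E[p']=p$, the vector $w$ is the coordinatewise maximum of the children's vectors, and $w'_t=w_t$ whenever $p'_t>0$.
\end{lemma}
\begin{proof}
The claims about $p$ are Bayes' rule, and the formulas for $w$ are backward induction. If $p'_t>0$ and $w'_t<w_t$, then type $t$ enters that child with positive probability and would gain by choosing a best child instead.
\end{proof}

\subsection{Simple upper bounds}

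A seller who observes the type earns $\Full=\sum_t\pi_t\,(v_t+\max_qR_t(q))$. By individual rationality, $\Rev_\infty\le\Full$. If all types have the same first-stage value $v$, then
\begin{equation}\label{eq:T}
\Rev_0\ \ge\ v+\max_q\sum_t\pi_tR_t(q)\ \ge\ v+\max_t\,\pi_t\max_qR_t(q)\ \ge\ \Full/T.
\end{equation}

\section{Gaps between short and long conversations}

We first show that prices can simulate any finite game. We then choose a game in which information can only be released slowly.

\subsection{Mirrored prices}\label{sec:mirror}

The next lemma lets us specify revenues and utilities separately, provided that utility falls quickly enough as the price rises.

\begin{lemma}\label{lem:table}
Let $r_{t,j}>0$ and $b_{t,j}$ be given for $t\in[T]$ and $j\in[J]$, with $J\ge2$. Write $r_{\min}$ and $r_{\max}$ for the extreme values of $r$, and suppose that $\Delta_{t,j}:=b_{t,j}-b_{t,j+1}>r_{\max}$ for all $t$ and all $j<J$. Then there are distributions $F_t$, prices $q_1<\dots<q_J$ and constants $\kappa_t$ such that
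\[
R_t(q_j)=r_{t,j},\qquad U_t(q_j)=b_{t,j}+\kappa_t,
\]
and no other price is optimal for any posterior. The distributions have a common support of size $O(J\max_{t,j}\Delta_{t,j}/r_{\min})$.
\end{lemma}

The proof, in Appendix~\ref{app:table}, inserts many unprofitable prices between $q_j$ and $q_{j+1}$ to create the required consumer surplus. The constant $\kappa_t$ has no effect on incentives, so from now on we subtract it from the utility of type $t$.

\begin{lemma}\label{lem:mirror}
Consider finitely many \emph{actions} $a$, with arbitrary revenues $r_t(a)>0$ and arbitrary utilities $u_t(a)$. There are distributions $F_t$, and two prices for each action, with the following properties.
\begin{enumerate}
\item[(i)] Both prices of $a$ earn $r_t(a)$ from type $t$. No price other than those of the actions is optimal for any posterior.
\item[(ii)] Any lottery over these prices gives type $t$ utility $\E[u_t(a)]+c$, where $a$ is the action of the drawn price and $c$ does not depend on $t$.
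\item[(iii)] The fair lottery between the two prices of $a$ gives type $t$ utility exactly $u_t(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the actions $1,\dots,N$ and let $J=2N$. Assign positions $a$ and $2N+1-a$ to action $a$, and let $a(j)$ be the action at position $j$. Apply Lemma~\ref{lem:table} with
\[
r_{t,j}=r_t(a(j)),\qquad b_{t,j}=u_t(a(j))+\Lambda\left(N+\tfrac12-j\right),
\]
where $\Lambda=1+r_{\max}+2\max_{t,a}|u_t(a)|$. Every $\Delta_{t,j}$ exceeds $r_{\max}$, so the lemma gives (i). The term containing $\Lambda$ is the same for all types, which gives (ii). It takes opposite values at mirrored positions, which gives (iii).
\end{proof}

We say that the seller \emph{plays} $a$ when she posts the fair lottery in (iii).

\subsection{The gap instance}

\begin{theorem}\label{thm:gap}
Let $T\ge2$, $k\ge0$, $\varepsilon\in(0,1)$ and $v_1,\dots,v_T\ge0$. Write $\bar v$ for the average of the $v_t$, and let $V=\max\{1,v_1,\dots,v_T\}$. There are distributions $F_1,\dots,F_T$ such that, under the uniform prior,
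\[
\min_tv_t+\frac1T\ \le\ \Rev_0\ \le\ \Rev_k\ \le\ \min_tv_t+\frac1T+\varepsilon
\]
and
\[
\bar v+1-\varepsilon\ \le\ \Rev_K\ \le\ \Full\ \le\ \bar v+1+\varepsilon,
\]
where $K=O\big((k+1)VT^5\varepsilon^{-1}\log(4V/\varepsilon)\big)$. The support of the distributions has size polynomial in $k$, $T$, $V$ and $1/\varepsilon$.
\end{theorem}

We describe the instance and its analysis here, and give the full proof in Appendix~\ref{app:gap}.

\paragraph{Construction of the gap instance}
Set
\[
\gamma=\frac\varepsilon2,\qquad
\eta=\frac{\varepsilon}{16(k+1)VT^4},\qquad
\beta=\frac{1+\eta}{T},\qquad
S=\frac V\eta .
\]
The long protocol will use the further parameters
\[
\xi=\frac{\eta}{1+\eta},\qquad
M=\left\lceil\frac{\ln(4V/\varepsilon)}{\xi}\right\rceil,\qquad
K=MT,\qquad
\lambda=\frac{\varepsilon}{4VK}.
\]
For $t\in[T]$ define a vector $\omega^{t}$ by
\[
\omega^t_s=-S\cdot\one[s=t]+(v_s-v_t)^+,
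\]
and put $\omega^{T+1}=\omega^1$. The distributions are those that Lemma~\ref{lem:mirror} produces from the $2T+1$ actions in Table~\ref{tab:gap}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Action & Revenue from type $s$ & Utility of type $s$\\
\midrule
$\guess_t$, $t\in[T]$ & $\gamma+\one[s=t]$ & $-S\cdot\one[s=t]$\\
$\bet_t$, $t\in[T]$ & $\gamma+\beta$ & $\omega^{t+1}_s+(\omega^t_s-\omega^{t+1}_s)/\lambda$\\
$\bet_0$ & $\gamma+\beta$ & $\omega^1_s$\\
\bottomrule
\end{tabular}
\caption{The instance of Theorem~\ref{thm:gap}. The bets are optimal exactly when $\max_tp_t\le\beta$. At any other posterior the seller must guess a most likely type.}
\label{tab:gap}
\end{table}

\paragraph{High-level idea}
The seller wants to guess the type, and every type hates being guessed. Payments cannot resolve this conflict, because a payment that persuades type $t$ to identify himself attracts the other types even more. Type $t$ will speak up only if his continuation utility is already low relative to the others, as it is in $\omega^t$. That cannot hold for all types at once.

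The bets let the types take turns. While the continuation utilities are $\omega^t$, type $t$ identifies himself with a small probability. If he does not, the seller ends the conversation with tiny probability $\lambda$ by playing $\bet_t$. The stakes of this bet are so high that, when it is not played, the continuation utilities shift to $\omega^{t+1}$. After many turns almost every buyer has identified himself.

This process cannot be hurried. Bets are credible only while the posterior is nearly uniform, so each turn can release only a little information. Lemma~\ref{lem:potential} shows that the same limit applies to every protocol, however large the stakes and payments are.

\begin{corollary}\label{cor:two}
For every $k$ and $C>0$ there is an instance with two types in which $\Rev_\infty\ge C\cdot\Rev_k>0$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gap} with $(v_1,v_2)=(0,2C)$ and $\varepsilon=1/2$. Then $1/2\le\Rev_k\le1$ and $\Rev_\infty\ge C$.
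\end{proof}

\begin{corollary}\label{cor:T}
For all $k\ge0$ and $T\ge2$, the supremum of $\Rev_\infty/\Rev_k$ over instances with $T$ types and $v_1=\dots=v_T$ is $T$.
\end{corollary}
\begin{proof}
The ratio is at most $T$ by \eqref{eq:T}. With all $v_t=0$, Theorem~\ref{thm:gap} gives a ratio of at least $(1-\varepsilon)/(1/T+\varepsilon)$ for every $\varepsilon\in(0,1)$.
\end{proof}

\section{An instance with no optimal protocol}\label{sec:fixed}

Theorem~\ref{thm:gap} leaves open whether each instance has some sufficient number of rounds. We now show that it need not.

\begin{theorem}\label{thm:fixed}
There is an instance with two equally likely types and $v_1=v_2$ such that, for every $k\ge0$,
\[
25-72\cdot2^{-k}\ \le\ \Rev_k\ \le\ 25-24^{-2k-2}.
\]
In particular $\Rev_\infty=25$, and no finite protocol attains it. The lower bound holds even for protocols with nonnegative payments and a unique optimal price at every leaf.
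\end{theorem}

\paragraph{Construction of the instance}
Let $v_1=v_2=14$, and apply Lemma~\ref{lem:table} to Table~\ref{tab:fixed}. Each price has a \emph{level} $\ell_j$, and the utilities are $b_{1,j}=7\ell_j$ and $b_{2,j}=14\ell_j$. The lemma applies because consecutive utilities differ by at least $14>13$. We describe a posterior by its \emph{bias} $x=p_2-p_1\in[-1,1]$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Price & $q_1$ & $q_2$ & $q_3$ & $q_4$\\
\midrule
Level $\ell_j$ & $3$ & $1$ & $-1$ & $-3$\\
Revenues $(r_{1,j},r_{2,j})$ & $(5,11)$ & $(13,1)$ & $(1,13)$ & $(11,5)$\\
Revenue at bias $x$ & $8+3x$ & $7-6x$ & $7+6x$ & $8-3x$\\
Optimal for $x$ in & $[0,\frac13]$ & $[-1,-\frac13]$ & $[\frac13,1]$ & $[-\frac13,0]$\\
\bottomrule
\end{tabular}
\caption{The instance of Theorem~\ref{thm:fixed}. The outer prices $q_1,q_4$ serve as bets and the inner prices $q_2,q_3$ as guesses.}
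\label{tab:fixed}
\end{table}

\paragraph{High-level idea}
View a node as a point $(x,d)$ in the plane, where $d=(w_2-w_1)/7$. Payments cancel in $d$. A chance node moves this point vertically, and a buyer node essentially moves it horizontally. The second stage earns at most $11$, and earning exactly $11$ would require every conversation to end at one of the four points
\[
\mathcal P=\left\{(-1,1),\ \left(-\tfrac13,-3\right),\ \left(\tfrac13,3\right),\ (1,-1)\right\}.
\]
No two of these share a coordinate, so a finite protocol has no possible last move. A long protocol can instead circle around the rectangle with corners $(\pm\frac13,\pm1)$, shedding probability onto $\mathcal P$ at each corner. Appendix~\ref{app:fixed} makes both claims quantitative.

\medskip
Our results rule out searching over protocols of a fixed depth, which raises a computational question.
\begin{quote}
\textbf{Open Question:} Is there an algorithm that approximates $\Rev_\infty$ to any desired accuracy from a description of the instance?
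\end{quote}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:table}}\label{app:table}

\begin{proof}
Let $\Delta_{\min}$ and $\Delta_{\max}$ be the extreme values of $\Delta$. Let $L$ be the least integer with $L-1>2\Delta_{\max}/r_{\min}$, and put $f_0=(\Delta_{\min}-r_{\max})/(L-1)>0$. Choose $H>\max\{2,r_{\max},r_{\max}/f_0\}$ and define, for $j<J$,
\[
f_{t,j}=\frac1{L-1}\left(\frac{\Delta_{t,j}}{1-1/H}-r_{t,j+1}\right).
\]
Then $f_0\le f_{t,j}\le2\Delta_{\max}/(L-1)<r_{\min}$.

Let $i_j=(j-1)L+1$ and $q_j=H^{i_j}$. For $1\le i\le i_J$, set $\theta_{t,i}=r_{t,j}$ if $i=i_j$, and $\theta_{t,i}=f_{t,j}$ if $i_j<i<i_{j+1}$. Define $F_t$ on $\{0,H,H^2,\dots,H^{i_J}\}$ by
\[
\Pr[Y\ge H^i]=\theta_{t,i}/H^i .
\]
Every $\theta_{t,i}$ lies in $[f_0,r_{\max}]$. By the choice of $H$, these probabilities are below $1$ and strictly decreasing in $i$. Hence $F_t$ is a distribution with full support.

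We have $R_t(H^i)=\theta_{t,i}$, so $R_t(q_j)=r_{t,j}$. Every other power of $H$ in the support earns less than $q_1$ from every type. Any remaining price either earns nothing or earns less than the next support point above it. So only the $q_j$ can be optimal.

Finally,
\[
U_t(H^i)-U_t(H^{i+1})=(H^{i+1}-H^i)\Pr[Y\ge H^{i+1}]=(1-1/H)\,\theta_{t,i+1}.
\]
Summing over $i_j\le i<i_{j+1}$ gives
\[
U_t(q_j)-U_t(q_{j+1})=(1-1/H)\big((L-1)f_{t,j}+r_{t,j+1}\big)=\Delta_{t,j}.
\]
Thus $U_t(q_j)-b_{t,j}$ does not depend on $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Fix an equilibrium of any protocol for the gap instance. In the next two lemmas we divide all utilities by $S$. There are two kinds of leaves.
\begin{itemize}
\item At a \emph{flat} leaf, $\max p\le\beta$. Since $\min p\ge1-(T-1)\max p$, we have $\max p-\min p\le T\beta-1=\eta$. We will assume nothing about $w$ at such a leaf.
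\item At a \emph{peaked} leaf, $\max p>\beta$, and only guesses of most likely types are optimal. By Lemma~\ref{lem:mirror}(ii),
\begin{equation}\label{eq:peaked}
w=-y+c\one+\chi v/S .
\end{equation}
Here $y$ is a probability vector with $\ip py=\max p$, the number $c$ includes the payment, and every entry of $\chi v/S$ lies in $[0,\eta]$.
\end{itemize}

The first lemma says that a type whom the seller suspects cannot be promised much more than any other type.

\begin{lemma}\label{lem:suspect}
At every node, $p_s>\min p+\eta$ implies $w_s\le\min w+2$.
\end{lemma}
\begin{proof}
We use induction from the leaves. A leaf satisfying the hypothesis is peaked, and by \eqref{eq:peaked} the entries of $w$ differ by at most $1+\eta\le2$.

At a chance node all children have posterior $p$. The inequalities $w'_s-w'_t\le2$ therefore hold for all children and all $t$, and they survive averaging.

At a buyer node, choose $t$ with $p_s-p_t>\eta$. Some child has $p'_s-p'_t>\eta$, and in particular $p'_s>0$. Lemma~\ref{lem:step} and the induction hypothesis give $w_s=w'_s\le\min w'+2\le\min w+2$.
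\end{proof}

We now define the potential. At a node with posterior $p$ and value vector $w$, let
\[
\nu=1-T\min p,\qquad h_s=(p_s-\min p-\eta)^+,\qquad z=p-h+\frac{\sum_sh_s}{T}\,\one .
\]
Since $\nu=\sum_s(p_s-\min p)$, we have
\begin{equation}\label{eq:h}
\nu-T\eta\le\sum_sh_s\le\nu .
\end{equation}
The entries of $p-h$ lie in $[\min p,\min p+\eta]$. Thus $z$ is a probability vector whose entries differ by at most $\eta$, and so $|z_s-1/T|\le\eta$ for all $s$. Writing $\bar w$ for the average entry of $w$, put
\[
\Phi=\ip{p-z}{w}=\sum_sh_s(w_s-\bar w).
\]
Adding a constant to all entries of $w$ leaves $\Phi$ unchanged, which is why payments play no role.

Finally, let $G$ be the expectation of $\max p-1/T$ at the final leaf, conditional on reaching the given node. It measures how much the seller eventually knows, and $G=\E[G']$ at every inner node.

\begin{lemma}\label{lem:potential}
Let $\delta_i=(4i+2)T^2\eta$. If every path from a node to a leaf contains at most $i$ buyer nodes, then at that node
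\[
\text{(a)}\quad G+\Phi\le\delta_i,\qquad\qquad\text{(b)}\quad G\le2\nu+\delta_i .
\]
\end{lemma}
\begin{proof}
We use induction from the leaves.

\emph{Leaves.} Part (b) holds because $G\le\max p-\min p\le\nu$. At a flat leaf $h=0$, so $\Phi=0$, and $G\le\eta/T$. At a peaked leaf, \eqref{eq:peaked} gives
\[
\Phi=-\ip py+\ip zy+\ip{p-z}{\chi v/S}\le-\max p+\left(\frac1T+\eta\right)+\eta ,
\]
so $G+\Phi\le2\eta$. In both cases (a) holds.

\emph{Chance nodes.} The quantities $p$, $z$ and $\nu$ are the same at all children, and $G$ and $\Phi$ are the averages of their values at the children. Both parts are inherited.

\emph{Buyer nodes.} The children satisfy the lemma with $i-1$. Shift all utilities by a common constant so that $\min w=0$, and let $D=\max w$. By Lemma~\ref{lem:step}, $\ip{p'}{w'}=\ip{p'}{w}$ and $\ip{z'}{w'}\le\ip{z'}{w}$. Hence
\[
\E[\Phi']\ge\ip{p-\E[z']}{w}=\Phi+\ip{z-\E[z']}{w}\ge\Phi-DT\eta .
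\]
The last step holds because the entries of $z-\E[z']$ sum to zero and have absolute value at most $2\eta$, while $w\in[0,D]^T$. Averaging (a) over the children now gives
\begin{equation}\label{eq:drift}
G+\Phi\le\delta_{i-1}+DT\eta .
\end{equation}

We next show that
\begin{equation}\label{eq:b}
G\le2\nu+\delta_{i-1}+2T\eta ,
\end{equation}
which implies (b). If $D\le2$, then $-\Phi\le2\sum_sh_s\le2\nu$, and \eqref{eq:b} follows from \eqref{eq:drift}. If $D>2$, choose $s$ with $w_s=D$. No child has $p'_s>\min p'+\eta$, since Lemmas~\ref{lem:step} and~\ref{lem:suspect} would then give $w_s=w'_s\le\min w'+2\le2$. Therefore
\[
\E[\min p']\ge p_s-\eta\ge\min p-\eta,
\]
so $\E[\nu']\le\nu+T\eta$. Averaging (b) over the children gives \eqref{eq:b}.

It remains to prove (a). If $D\le4T$, it follows from \eqref{eq:drift}, because $\delta_i=\delta_{i-1}+4T^2\eta$. If $D>4T$, then $\bar w>4$, whereas Lemma~\ref{lem:suspect} gives $w_s\le2$ whenever $h_s>0$. With \eqref{eq:h} we obtain
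\[
\Phi\le-2\sum_sh_s\le-2\nu+2T\eta .
\]
Adding \eqref{eq:b} yields $G+\Phi\le\delta_{i-1}+4T\eta\le\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Selling the first item at $\min_tv_t$ with no communication earns $\min_tv_t+\gamma+\beta$, which gives the lower bound on $\Rev_0$. Since $\beta\le1$, we have $\Full=\bar v+1+\gamma$. Lemma~\ref{lem:mirror} is applied with $2T+1$ actions, $r_{\min}=\gamma$ and utilities of size $O(S/\lambda)$, so the support has polynomial size by Lemma~\ref{lem:table}.

\textbf{Soundness.} Consider an equilibrium of a protocol with at most $k$ rounds. At the root $\nu=0$, so Lemma~\ref{lem:potential}(b) gives $G\le(4k+2)T^2\eta$ there.

The second-stage revenue at a leaf is $\gamma+\max\{\beta,\max p\}\le\gamma+\eta+\max p$. Its expectation is at most $\gamma+\eta+1/T+G$.

The first-stage payment is at most $\min_tv_t$ at a leaf whose posterior has full support, and at most $V$ at any other leaf. At a leaf without full support,
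\[
\max p-\frac1T\ge\frac1{T-1}-\frac1T\ge\frac1{T^2}.
\]
By Markov's inequality such leaves have total probability at most $T^2G$. The total revenue is therefore at most
\[
\min_tv_t+\frac1T+\gamma+\eta+(1+VT^2)G
\ \le\ \min_tv_t+\frac1T+\gamma+(8k+5)VT^4\eta
\ \le\ \min_tv_t+\frac1T+\varepsilon .
\]

\textbf{Completeness.} We return to the original units of utility. The protocol has $K=MT$ rounds, which belong to types $1,2,\dots,T,1,2,\dots$ in turn. In a round belonging to type $t$, the buyer says either \emph{stop} or \emph{continue}.
\begin{itemize}
\item After \emph{stop}, the buyer receives the first item and pays $v_t$. The seller then plays $\guess_t$.
\item After \emph{continue}, with probability $\lambda$ the protocol ends with no sale and no payment, and the seller plays $\bet_t$. Otherwise the next round begins. If no round remains, the protocol ends with no sale and no payment, and the seller plays $\bet_0$.
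\end{itemize}
Type $t$ stops with probability $\xi$ in each of his own rounds and continues in all other rounds.

We first check the seller's prices. After \emph{stop} in a round of type $t$, the posterior is concentrated on $t$. So $\guess_t$ is optimal and the payment is individually rational. After \emph{continue}, the numbers of rounds that have belonged to any two types differ by at most one. Their posterior probabilities thus differ by a factor of at most $1/(1-\xi)=1+\eta$. Hence $\max p\le\beta$, and every bet is optimal.

We next check the buyer's incentives. We claim that the value vector at the start of a round of type $t$ is $\omega^t$, and argue backwards. By Lemma~\ref{lem:mirror}(iii), the final leaf with $\bet_0$ has value $\omega^1=\omega^{T+1}$. In a round of type $t$, continuing then has value
\[
\lambda\left(\omega^{t+1}+\frac{\omega^t-\omega^{t+1}}{\lambda}\right)+(1-\lambda)\,\omega^{t+1}=\omega^t .
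\]
Stopping gives type $s$ the utility $-S\cdot\one[s=t]+v_s-v_t\le\omega^t_s$, with equality when $s=t$. This proves the claim and shows that the prescribed strategies are optimal.

Finally, each type fails to stop with probability at most $(1-\xi)^M+K\lambda\le\varepsilon/(2V)$. When type $t$ stops, the seller earns more than $v_t+1$, and otherwise she earns a nonnegative amount. Since $\bar v+1\le2V$,
\[
\Rev_K\ge\left(1-\frac{\varepsilon}{2V}\right)(\bar v+1)\ge\bar v+1-\varepsilon . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Fix an equilibrium for the instance of Section~\ref{sec:fixed}. Treat each second-stage lottery as one more chance node, so that every leaf has a single optimal price. Recall that $d=(w_2-w_1)/7$. Both types value the first item equally, so $d=\ell_j$ at a leaf with price $q_j$. By Lemma~\ref{lem:step}, $d$ at any inner node lies between the smallest and largest values at its children. Every point $(x,d)$ therefore lies in the box $[-1,1]\times[-3,3]$.

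Let $R$ be the expected second-stage revenue conditional on a node, and define the node's \emph{slack} by
\[
\sigma=11-2xd-R .
\]
At the root $x=0$, so $\sigma=11-R$ there. Let $\rho(x,d)$ be the $\ell_1$ distance from $(x,d)$ to $\mathcal P$.

\begin{lemma}\label{lem:slack}
At a leaf, $\sigma\ge\rho(x,d)$. At a chance node, $\sigma=\E[\sigma']$. At a buyer node, $\sigma=\E\big[\sigma'+2|d'-d|\big]$.
\end{lemma}
\begin{proof}
By Table~\ref{tab:fixed}, the slack at a leaf with price $q_1$, $q_2$, $q_3$ or $q_4$ is, respectively,
\begin{equation}\label{eq:leafslack}
9\left(\tfrac13-x\right),\qquad 4(1+x),\qquad 4(1-x),\qquad 9\left(x+\tfrac13\right).
\end{equation}
On the interval where the price is optimal, each expression is at least the distance to the point of $\mathcal P$ with the same level.

At a chance node $x$ is constant, while $d$ and $R$ are averages. At a buyer node, $\sigma-\E[\sigma']=2\,\E[x'(d'-d)]$. Lemma~\ref{lem:step} gives $d'=d$ if $|x'|<1$, $d'\ge d$ if $x'=1$, and $d'\le d$ if $x'=-1$. In every case $x'(d'-d)=|d'-d|$.
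\end{proof}

\begin{lemma}\label{lem:corner}
Let $Z$ be a random point in the box, one of whose coordinates is constant. Then $\rho(\E[Z])\le24\,\E[\rho(Z)]$.
\end{lemma}
\begin{proof}
Let $P\in\mathcal P$ be closest to $Z$ in the constant coordinate. Distinct points of $\mathcal P$ differ by at least $2/3$ in each coordinate, so $Z$ is at distance at least $1/3$ from every other point of $\mathcal P$. Thus either $\|Z-P\|_1=\rho(Z)$ or $\rho(Z)\ge1/3$. The box has diameter $8$, so $\|Z-P\|_1\le24\rho(Z)$ in both cases. The lemma follows from the convexity of the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\textbf{Soundness.} Take a protocol with at most $k$ rounds. After merging adjacent chance nodes, every path has at most $2k+1$ inner nodes. We claim that $\sigma\ge24^{-j}\rho(x,d)$ at every node of height at most $j$.

For leaves this is Lemma~\ref{lem:slack}. For a chance node it follows from the induction hypothesis and Lemma~\ref{lem:corner}, since $x$ is constant. For a buyer node, Lemma~\ref{lem:slack}, the triangle inequality and Lemma~\ref{lem:corner} give
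\[
\sigma\ \ge\ 24^{-(j-1)}\,\E\big[\rho(x',d')+|d'-d|\big]\ \ge\ 24^{-(j-1)}\,\E[\rho(x',d)]\ \ge\ 24^{-j}\rho(x,d).
\]
At the root $x=0$, so $\rho\ge1/3$ and $R\le11-24^{-2k-2}$. The first stage earns at most $14$, which proves the upper bound.

\textbf{Completeness.} Fix $a\in(0,1/3)$ and an odd integer $n\ge1$. The protocol has $n+1$ rounds, in each of which the buyer says \emph{stop} or \emph{continue}.
\begin{itemize}
\item In an odd round, type $1$ continues. Type $2$ stops with the probability that makes the bias equal to $-a$ after \emph{continue}. Stopping ends the protocol with price $q_3$.
\item In an even round, type $2$ continues. Type $1$ stops with the probability that makes the bias equal to $a$ after \emph{continue}. Stopping ends the protocol with price $q_2$.
\item After \emph{continue} in round $i<n$, a fair coin either starts the next round or ends the protocol. If it ends, the price is $q_4$ for odd $i$ and $q_1$ for even $i$.
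\item After \emph{continue} in round $n$, the protocol ends with price $q_4$ with probability $2/3$. Otherwise round $n+1$ begins, and there \emph{continue} ends the protocol with price $q_1$.
\end{itemize}
The buyer always receives the first item. He pays $14$, except that he pays nothing after \emph{stop} in round $n+1$. The biases at the leaves are $\pm1$ and $\pm a$, and at each of them the stated price is the unique optimum.

Say that a node has level $\ell$ if its value vector is $(7\ell,14\ell)$. In round $n+1$, continuing is worth $(21,42)$ and stopping is worth $(21,28)$. The prescribed behavior is therefore optimal, and this round has level $3$. In round $n$, continuing has level $\frac23(-3)+\frac13\cdot3=-1$, the same as st	opping. Going backwards, continuing has level $\frac12\cdot3+\frac12(-1)=1$ in an even round and $\frac12(-3)+\frac12\cdot1=-1$ in an odd round. These are again the levels of stopping, so we have an equilibrium.

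By Lemma~\ref{lem:slack}, the slack at the root is the expected slack at the final leaf plus the expected sum of $2|d'-d|$ over buyer moves. By \eqref{eq:leafslack}, each leaf has slack $0$ or $3-9a$. The only move with $d'\ne d$ is \emph{stop} in round $n+1$, where $|d'-d|=2$. That move has probability at most $2^{-n}$, and it is also the only one that forgoes the payment of $14$. The total revenue is thus at least
\[
25-(3-9a)-(4+14)\,2^{-n}.
\]
Letting $a\to1/3$ gives $\Rev_{n+1}\ge25-18\cdot2^{-n}$. For $k\ge2$, take the odd $n\in\{k-2,k-1\}$ to obtain $\Rev_k\ge25-72\cdot2^{-k}$. For $k\le1$ the claimed bound is negative and holds trivially.
\end{proof}

\end{document}
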